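\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}

\begin{document}

\title[A Short Count of Essential Surfaces in Montesinos Knots]{A Short Count of the Closed Essential Surfaces in Montesinos Knots with Four Rational Tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basilio proved that the complement of a hyperbolic Montesinos knot with four rational tangles, all of denominator at least 3, contains 12 isotopy classes of closed, connected, essential surfaces of genus 2 and $8\phi(g-1)$ of each genus $g\geq 3$. We give a short proof from the same starting point, Oertel's description of these surfaces as tubed spheres. A tubing is recorded by four integers, and these integers are recovered from the isotopy class of the surface by measuring distances in its dual tree.
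\end{abstract}

\maketitle

\tableofcontents

\section{Motivation}

A hyperbolic knot complement contains only finitely many isotopy classes of closed essential surfaces of each genus \cite{JO}, but the exact number is rarely known. For 2-bridge knots it is zero \cite{HT}. At the other extreme, Oertel \cite{Oertel} found Montesinos knots with such surfaces of unbounded genus. For an infinite family of these knots, Basilio determined the number in every genus. Our purpose is to give a simpler proof of that result.

\begin{Th}[Basilio \cite{Basilio}]\label{main}
Let $K=K(p_1/q_1,\ldots,p_4/q_4)$ be a hyperbolic Montesinos knot with every $q_i\geq 3$, and let $\phi$ be Euler's totient function. Up to isotopy, the closed, connected, essential, orientable surfaces of genus $g$ in $S^3-K$ number
\[
\begin{cases}
12, & \text{if } g=2,\\
8\phi(g-1), & \text{if } g\geq 3.
\end{cases}
\]
\end{Th}

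Among related results, Hass, Thompson and Tsvietkova \cite{HTT} bounded the number of surfaces of fixed genus in an alternating link complement by a polynomial in the crossing number. Dunfield, Garoufalidis and Rubinstein \cite{DGR} proved that the count of possibly disconnected surfaces by Euler characteristic is eventually quasi-polynomial. Lee obtained totient formulas for the connected surfaces in two individual manifolds \cite{Lee1,Lee2}.

The only earlier proof of Theorem~\ref{main} that we know is Basilio's. It enumerates tubings through a case analysis of chord diagrams. It then distinguishes the resulting surfaces using annular compressions, incompressible branched surfaces and Waldhausen's product regions, with a separate treatment of genus 2. We keep its overall plan and its input from \cite{Oertel}, but use none of its lemmas. The main new step is an isotopy invariant, Lemma~\ref{distance}, which replaces all of the distinctness arguments and works in every genus at once.

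Several ingredients are borrowed. Lemma~\ref{words} is the usual matching of brackets; the resulting count of $\binom{2m}{m}$ tubings on $2m$ punctures is due to Mossessian (see \cite[Section 3]{HTT}). The three families of tubes in Proposition~\ref{highgenus} were found in \cite{Basilio}. The greatest common divisor that counts their components appears in \cite[Claim 2]{Lee1} and in the theory of meanders \cite{KL}. The dual tree is standard (see e.g.\ \cite{CS}), and the fixed point argument in Proposition~\ref{twospheres} goes back to Serre \cite[I.6.5]{Serre}; see also \cite{Bridson}.

Sections~\ref{Background} and~\ref{Convention} state Oertel's results and fix notation, and Section~\ref{Idea} outlines the argument. Section~\ref{Tools} lists the tubings, Section~\ref{Counts} counts the connected ones, and Section~\ref{Distinct} proves that they are pairwise non-isotopic.

\section{Background}\label{Background}

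A diagram of the Montesinos knot $K(p_1/q_1,\ldots,p_k/q_k)$ consists of $k$ rational tangles, drawn in disjoint disks placed in cyclic order on the projection sphere, with two parallel arcs joining each disk to the next. Let $C$ be a simple closed curve on the projection sphere that misses the disks and crosses the joining arcs in four points in all. Capping $C$ with a disk on each side of the projection sphere gives a sphere $S_C$, which $K$ punctures four times.

A \emph{peripheral tubing operation} takes two punctures that are consecutive along $K$, removes a small disk around each, and inserts a tube that follows the arc of $K$ between them. A closed incompressible surface is \emph{essential} if it is not parallel to the boundary of a neighborhood of $K$.

\begin{Th}[Oertel \cite{Oertel}, Corollary 2.14 and Theorems 1 and 2]\label{Oertel}
Let $K$ be a Montesinos knot with every $q_i\geq 3$.
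\begin{enumerate}
\item[(a)] The punctured sphere $S_C$ is incompressible exactly when at least two of the rational tangles lie on each side of $C$.
\item[(b)] Up to isotopy, each closed essential surface in $S^3-K$ arises from finitely many disjoint incompressible spheres $S_C$ by peripheral tubing operations.
\item[(c)] A closed surface arising in this way is incompressible exactly when every tube passes through a rational tangle.
\end{enumerate}
\end{Th}

Suppose $k=4$ and $S_C$ is incompressible, so that two tangles lie on each side of $C$. Whenever $C$ separates consecutive tangles, it crosses both arcs joining them. As it has only four crossings, it splits the tangles as $\{1,2\},\{3,4\}$ or as $\{2,3\},\{4,1\}$, and crosses each of the four relevant arcs once. This determines $C$ up to an isotopy preserving the diagram. Call the two resulting spheres $S$ and $S'$.

Disjoint curves cannot give different splittings, and disjoint curves with the same splitting cobound an annulus that meets the diagram in four spanning arcs. So \emph{the spheres in} (b) \emph{are parallel copies of $S$ or parallel copies of $S'$.}

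We choose $S$ and $S'$ to meet in one circle, the \emph{axis}. It divides them into four disks $D_1,\ldots,D_4$, and these disks cut $(S^3,K)$ into the four rational tangles.

\section{Convention}\label{Convention}

From now on $K$ is an oriented knot as in Theorem~\ref{main}, and $M=S^3-K$. Hyperbolicity is used only to know that $K$ is nontrivial. Every closed surface in $M$ is orientable and two-sided, so by the loop theorem the incompressible ones are $\pi_1$-injective. Indices that run from 1 to 4 are read modulo 4. Everything defined or proved for $S$ applies equally to $S'$.

\section{Idea of the Proof}\label{Idea}

A tubing of parallel spheres is determined by the direction in which a tube leaves each puncture. For an incompressible tubing, these directions are described by four integers. If the surface is connected and there are at least two spheres, then neither outermost sphere closes up by itself. This leaves one free integer $a$, and the number of components is the greatest common divisor of $a$ and the number of spheres.

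To tell the surfaces apart, we let $\pi_1M$ act on the tree dual to a surface. The peripheral subgroup fixes exactly one vertex, and so does the group of the tangle on either side of $S$. The distances between these vertices count the tubes along the strands of $K$, and so they determine the four integers.

\section{Tools and Definitions for Recording Tubings}\label{Tools}

Fix a product neighborhood $S\times[0,1]$ that meets $K$ in four short vertical arcs. Call these arcs \emph{blocks}, and number them $1,\ldots,4$ in order along $K$. The arc of $K$ from block $k$ to block $k+1$ is \emph{strand $k$}. The strands lie alternately in the two balls complementary to $S\times(0,1)$, and each passes through a rational tangle.

Take $n\geq1$ level spheres in $S\times(0,1)$. Label their punctures by $\Z/4n$ in order along $K$, so that block $k$ contains $(k-1)n+1,\ldots,kn$. Since $K$ crosses $S\times[0,1]$ alternately upward and downward,
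\begin{equation}\label{same}
s \text{ and } t \text{ lie on the same sphere}\iff s\equiv t \ \text{ or }\ s\equiv 1-t \pmod{2n}.
\end{equation}
We write $[s,t]$ for the arc of $K$ running forward from $s$ to $t$.

\begin{Def}
A \emph{tubing} is a family of $2n$ arcs of $K$, any two of them disjoint or nested, such that each puncture is an endpoint of exactly one arc. Its \emph{word} is the labeling of the punctures by $+$ where an arc starts and by $-$ where an arc ends.
\end{Def}

A sequence of tubing operations that uses all the punctures gives such a family, and every such family arises by tubing along the smaller arcs first. Here is a model for the resulting surface. Let $\D_r$ be the disk of radius $r$, and let $N=K\times\D_1$ be a tubular neighborhood of $K$ that meets each level sphere in meridian disks. Give each arc $I$ a radius $r(I)\in(\frac12,1)$, with $r(I)<r(J)$ whenever $I\supsetneq J$. Then replace the two disks $\partial I\times\D_{r(I)}$ by the tube $I\times\partial\D_{r(I)}$.

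\begin{Lemma}\label{words}
Each word with $2n$ signs of each kind comes from exactly one tubing. The tubed surface is incompressible if and only if, in each block, all the $-$ signs precede all the $+$ signs.
\end{Lemma}

\begin{proof}
Somewhere in the cyclic word a $+$, at $s$, is immediately followed by a $-$, at $t$. In a tubing with this word, the arc starting at $s$ and the arc ending at $t$ overlap. They are therefore nested, which forces both to be $[s,t]$. Conversely, $[s,t]$ can be added to any tubing of the remaining punctures. The first claim follows by deleting $s$ and $t$ and using induction on the length of the word.

An arc that does not lie in a block contains a strand. So by Theorem~\ref{Oertel}(c), the surface is incompressible if and only if no arc lies in a block. An arc in a block gives a $+$ preceding a $-$ there. Conversely, if a $+$ precedes a $-$ in a block, then some $+$ is immediately followed by a $-$ in that block, and we have just seen that these two bound an arc of the tubing.
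\end{proof}

Thus the incompressible tubings correspond bijectively to the elements of
\[
\Delta_n=\bigl\{c\in\{0,1,\ldots,n\}^4 : c_1+c_2+c_3+c_4=2n\bigr\},
\]
where block $k$ consists of $c_k$ signs $-$ followed by $n-c_k$ signs $+$. Write $F(S,c)$ for the surface given by $c$. It has Euler characteristic $-2n$, so if it is connected then it has genus $n+1\geq2$ and is essential. Section~\ref{Background} now gives the following.

\begin{Prop}\label{list}
Up to isotopy, the closed, connected, essential surfaces of genus $g\geq2$ in $M$ are the connected surfaces among $F(S,c)$ and $F(S',c)$ with $c\in\Delta_{g-1}$.\qed
\end{Prop}

\section{Surface Counts in Genus 2 and in Higher Genus}\label{Counts}

\begin{Prop}\label{highgenus}
The number of $c\in\Delta_n$ for which $F(S,c)$ is connected is $6$ if $n=1$, and $4\phi(n)$ if $n\geq2$.
\end{Prop}

\begin{proof}
The set $\Delta_1$ has $\binom42=6$ elements, and a tubing of one sphere is connected. So let $n\geq2$. A cyclic renumbering of the blocks preserves \eqref{same}, so connectedness is unchanged by a cyclic shift of $c$.

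Call strand $k$ \emph{capped} if $c_k<n$ and $c_{k+1}>0$. Then the puncture $kn$ has sign $+$ and $kn+1$ has sign $-$, so a tube joins them. If strands 1 and 3 are both capped, the sphere with punctures $n,n+1,3n,3n+1$ closes up by itself and the surface is disconnected. The same holds for strands 2 and 4. Hence a connected surface has two consecutive uncapped strands, and after a cyclic shift they are strands 3 and 4. This means that
\[
(c_3=n \ \text{ or }\ c_4=0)\qquad\text{and}\qquad(c_4=n\ \text{ or }\ c_1=0).
\]
As the entries sum to $2n$, every possibility gives $c_1=0$ and $c_3=n$. So
\[
c=(0,\;n-a,\;n,\;a)\qquad\text{for some } 0\leq a\leq n.
\]

We claim that for any such $c$ the surface has $d=\gcd(a,n)$ components. The arcs
\begin{align*}
&[t,\;2n+1-t] && (a<t\leq n),\\
&[t,\;4n+1-t] && (2n-a<t\leq 2n),\\
&[t,\;2n+2a+1-t] && (a-n<t\leq a)
\end{align*}
form a tubing with the required word, so they form the tubing of $c$. By \eqref{same}, the spheres correspond to the orbits of $\alpha(t)=1-t$ on $\Z/2n$, and each arc in the first two families joins a sphere to itself. The endpoints of the third family represent each residue modulo $2n$ once, and are paired by $\beta(t)=2a+1-t$. So the components correspond to the orbits of $\langle\alpha,\beta\rangle$ on $\Z/2n$. The orbits of $\beta\alpha\colon t\mapsto t+2a$ are the $2d$ residue classes modulo $2d$. The map $\alpha$ changes parity, so it interchanges these classes in pairs. This proves the claim.

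The connected surfaces therefore come from the cyclic shifts of $(0,n-a,n,a)$ with $\gcd(a,n)=1$. Since $n\geq2$, we have $0<a<n$. Such a vector has a single zero entry, so it determines both the shift and $a$. There are thus $4\phi(n)$ vectors.
\end{proof}

\section{Distinctness of the Tubed Surfaces}\label{Distinct}

Let $\widetilde M$ be the universal cover of $M$, with deck group $G=\pi_1M$. A \emph{lift} of a connected subset of $M$ means a component of its preimage.

Let $F=F(S,c)$ be connected. Its lifts are planes, each separating $\widetilde M$. The \emph{dual tree} $T_F$ has an edge for each of these planes and a vertex for each complementary region. The group $G$ acts on $T_F$, with edge stabilizers isomorphic to $\pi_1F$. An ambient isotopy of $M$ lifts to a $G$-equivariant isotopy of $\widetilde M$. Hence \emph{isotopic surfaces have $G$-equivariantly isomorphic dual trees.}

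We now choose some subgroups of $G$, independently of $c$. Let $Y$ be the torus $K\times\partial\D_{1/2}$. Let $E_k$ be the complementary ball of $S\times(0,1)$ that contains strand $k$, with the interior of $N$ removed. Both $Y$ and $E_k$ miss $F$. For a point $z_k$ inside strand $k$, the annulus
\[
Z_k=\{z_k\}\times(\D_1-\operatorname{int}\D_{1/2})
\]
runs from $Y$ to $E_k$. Fix a lift $\widetilde Z_k$. It is an infinite strip, whose stabilizer is generated by a meridian $\mu_k$. Its two boundary lines lie in lifts $\widetilde Y_k$ of $Y$ and $\widetilde E_k$ of $E_k$. Let $P_k$ and $A_k$ be the stabilizers of these lifts. They are conjugate to the images in $G$ of $\pi_1Y$ and $\pi_1E_k$.

\begin{Lemma}\label{distance}
Each of $P_k$ and $A_k$ fixes exactly one vertex of $T_F$. The distance between these two vertices is the number $b_k$ of arcs of the tubing that contain strand $k$.
\end{Lemma}

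\begin{proof}
The two groups fix the vertices containing $\widetilde Y_k$ and $\widetilde E_k$, respectively. A group that fixes two vertices fixes an edge, and so embeds in $\pi_1F$. It is then either free or the group of a closed orientable surface of genus at least 2.

The group $P_k\cong\Z^2$ is neither. As for $A_k$, the manifold $E_k$ is the exterior of two arcs in a ball, so $H_1(E_k)\cong\Z^2$. The abelianization of $A_k$ is therefore generated by two elements, which rules out a closed surface group of genus at least 2. Moreover, $\partial E_k$ is a copy of $S$ tubed along two strands, so it is incompressible in $M$ by Theorem~\ref{Oertel}(c). Thus $A_k$ contains a genus 2 surface group and is not free. This proves the first claim.

The annulus $Z_k$ meets $F$ in $b_k$ concentric circles, which are cores of different tubes. They lift to $b_k$ parallel lines in $\widetilde Z_k$, each invariant under $\mu_k$. Crossing the strip gives an edge path of length $b_k$ between our two vertices. Since $T_F$ is a tree, it suffices to show that the edges of this path are distinct.

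Suppose that two of the lines lie in the same lift $\Sigma$ of $F$. Then $\mu_k$ preserves $\Sigma$, and the two lines project to cores of the annulus $\Sigma/\langle\mu_k\rangle$, which covers $F$. So the two corresponding circles are freely homotopic in $F$. Being disjoint and essential, they cobound an annulus in $F$. But cutting $F$ along a core of each tube leaves only four-holed spheres, so any subsurface bounded by such cores has negative Euler characteristic. This is a contradiction.
\end{proof}

\begin{Prop}\label{onesphere}
If $c,c'\in\Delta_n$ and the connected surfaces $F(S,c)$ and $F(S,c')$ are isotopic, then $c=c'$.
\end{Prop}

\begin{proof}
The dual trees are equivariantly isomorphic, so by Lemma~\ref{distance} the two tubings have the same numbers $b_k$. In block $k$, exactly $n-c_k$ arcs start and $c_k$ arcs end. Hence $b_k-b_{k-1}=n-2c_k$, and the numbers $b_k$ determine $c$.
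\end{proof}

\begin{Prop}\label{twospheres}
A connected surface $F=F(S,c)$ is not isotopic to any $F(S',c')$.
\end{Prop}

\begin{proof}
Suppose that it is. Place the base point on the axis, and let $Q_i$ be the image of $\pi_1(D_i-K)$ in $G$. By van Kampen's theorem, $G$ is generated by the groups of the four rational tangle complements. A rational tangle is homeomorphic to a trivial one, so its group is generated by loops on its boundary sphere, which is a union of two of the $D_i$. Thus $Q_1,\ldots,Q_4$ generate $G$.

Let $B$ be any of the four closed balls bounded by $S$ or $S'$. The image of $\pi_1(B-K)$ is conjugate to one of the groups $A_k$ defined for $S$ or for $S'$. It therefore fixes a vertex of $T_F$, by Lemma~\ref{distance} applied to $F(S,c)$ or to the isotopic surface $F(S',c')$. Any two of the disks $D_i$ lie in one such ball, so the fixed subtrees of the $Q_i$ meet pairwise. Finitely many subtrees that meet pairwise have a common vertex \cite[I.6.5]{Serre}. Hence $G$ fixes a vertex of $T_F$.

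This vertex is fixed by every $P_k$ and every $A_k$, so all $b_k=0$ by Lemma~\ref{distance}. That is impossible, because every arc of the tubing contains a strand.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n=g-1$. By Propositions~\ref{list}, \ref{onesphere} and~\ref{twospheres}, the connected surfaces among $F(S,c)$ and $F(S',c)$ with $c\in\Delta_n$ represent each isotopy class exactly once. By Proposition~\ref{highgenus}, there are $2\cdot6=12$ of them if $g=2$, and $2\cdot4\phi(g-1)=8\phi(g-1)$ if $g\geq3$.
\end{proof}

\textit{Remark}. The list of tubings can be checked against computation. Inclusion--exclusion gives $|\Delta_n|=\binom{2n+3}{3}-4\binom{n+2}{3}$, so
\[
\sum_{n\geq1}2|\Delta_n|\,x^n=\frac{12x-10x^2+8x^3-2x^4}{(1-x)^4}.
\]
This agrees with the generating function for possibly disconnected surfaces that Basilio \cite{Basilio} obtained for the $(4,3,3,3)$ pretzel knot using the software of \cite{DGR}.

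\end{document}
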